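\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\title[Uniqueness of the dressed hydrogen ground state: a short proof]{A short proof of the uniqueness of the dressed hydrogen atom ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Amour and Faupin proved that a moving hydrogen atom in non-relativistic QED, with electron and nucleus both of spin $\frac12$, has a unique ground state when the coupling constant and the total momentum are small. We give a short, self-contained proof based on one photon number bound and on first order trial vectors. It includes the existence of the ground state, and it applies on every closed ball of momenta below the Cherenkov threshold.
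\end{abstract}

\maketitle

\section{Introduction}

In quantum mechanics the lowest level of hydrogen carries four spin states. The magnetic interaction between the electron and the nucleus separates them into a singlet and a slightly higher triplet, and the transition between the two produces the $21$-cm line. Since the level is isolated, this splitting is an application of degenerate perturbation theory.

In non-relativistic QED the two spins interact only through the photon field. Photons being massless, the level now sits at the edge of the continuous spectrum, and the perturbation theory of isolated eigenvalues is no longer available.

For a freely moving atom one works at fixed total momentum. Ground states were constructed in \cite{AGG,LMS}, and it is shown in \cite{AGG} that weak coupling does not increase their multiplicity. When both particles have spin $\frac12$, Amour and Faupin first proved that the multiplicity is less than four \cite{AF1}, and then that it equals one \cite{AF2}. The proof in \cite{AF2} opens a gap for an infrared cutoff of order $g^2$, where $g$ is the coupling constant, by means of the Feshbach--Schur map. It then propagates the gap through infinitely many scales by the method of \cite{Pi}, and finally removes the cutoff. For finite-dimensional systems coupled to a massless field, degeneracies lifted at second order have been treated by renormalization in \cite{HL}.

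The purpose of this paper is to prove the theorem of \cite{AF2} directly, without establishing any spectral gap for the interacting system. The argument closest to ours is due to Amour and Nourrigat \cite{AN}. For static spins coupled to the quantized magnetic field, they combine a photon number bound with first order trial vectors to bound the ground state multiplicity by that of the lowest eigenvalue of a spin matrix. We follow the same plan. A moving atom also couples to the vector potential, which is more singular in the infrared, and we control this coupling by an elementary gauge inequality.

\subsection{Definition of the model and main result}

The model is that of \cite{AF2}. The Hilbert space is
\[
\mathcal H:=\mathbb C^4\otimes \mathrm L^2(\mathbb R^3,\d r)\otimes\mathcal H_\ph ,
\]
where $\mathcal H_\ph$ is the symmetric Fock space over $\mathrm L^2(\mathbb R^3\times\{1,2\})$, with vacuum $\Omega$. The Pauli matrices $\sigma^\el$ and $\sigma^\n$ act on the first and the second factor of $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$. The photon number, energy and momentum are $N:=\d\Gamma(1)$, $H_\ph:=\d\Gamma(|k|)$ and $P_\ph:=\d\Gamma(k)$. With $\Phi(h):=a^*(h)+a(h)$, the fields are $A(x):=\Phi(h^A(x))$ and $B(x):=\Phi(h^B(x))$, where
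\[
h^A(x,k,\lambda):=\frac{\chi_\Lambda(k)}{2\pi|k|^{1/2}}\,\varepsilon^\lambda(k)\,e^{-\i k\cdot x},
\qquad
h^B(x,k,\lambda):=-\i\,k\wedge h^A(x,k,\lambda).
\]
Here $\chi_\Lambda$ is the indicator function of $\{|k|\le\Lambda\}$, for an arbitrary fixed $\Lambda>0$. The real polarization vectors $\varepsilon^1(k),\varepsilon^2(k)$ form an orthonormal basis together with $\hat k:=k/|k|$.

The index $j$ runs over $\{\el,\n\}$. Let $m_j>0$ be the masses, $M:=m_\el+m_\n$, $\mu:=m_\el m_\n/M$, $q_\el:=1$, $q_\n:=-1$ and $p_r:=-\i\nabla_r$. For $g\ge0$ and total momentum $P\in\mathbb R^3$, set
\[
x_j:=q_j\frac{m_j}{M}g^{2/3}r,
\qquad
v_j:=\frac{P-P_\ph}{M}+\frac{q_j}{m_j}\big(p_r-gA(x_j)\big).
\]
In terms of the velocities $v_j$, the Hamiltonian of \cite{AF2} reads
\begin{equation}\label{eq:H}
H_g(P):=\sum_j\Big(\frac{m_j}{2}v_j^2-\frac{gq_j}{2m_j}\,\sigma^j\cdot B(x_j)\Big)-\frac1{|r|}+H_\ph .
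\end{equation}
For small $g$ it is self-adjoint on the domain of $H_0(P)$ and bounded below (Lemma \ref{lm:relative}).

\begin{theorem}\label{thm:main}
Let $0<p_c<M$. There is $g_c>0$ such that, whenever $0<g\le g_c$ and $|P|\le p_c$, the number $E_g(P):=\inf\spec(H_g(P))$ is a simple eigenvalue of $H_g(P)$.
\end{theorem}

\begin{remarks}
$\quad$
\begin{itemize}
\item[(1)] For some small $p_c$ this is \cite[Theorem 1.1]{AF2}. The extension to every $p_c<M$ is mentioned there without proof.
\item[(2)] The proof identifies the ground state as a dressed spin singlet, see \eqref{eq:overlap}.
\end{itemize}
\end{remarks}

\subsection{Notation and strategy of the proof}

Fix $p_c<M$ and put $\nu:=1-p_c/M$. Throughout, $|P|\le p_c$ and $g\in(0,1]$ is sufficiently small. The required smallness, the constants $C$, and the constants implied by $\lesssim$ and $\O$ depend only on $m_\el$, $m_\n$, $\Lambda$ and $p_c$. Operator inequalities are meant in the sense of quadratic forms.

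The operator $H_r:=p_r^2/2\mu-1/|r|$ has a simple, isolated lowest eigenvalue $e_0$, with normalized eigenfunction $\phi_0$ proportional to $e^{-\mu|r|}$. Let $\pi_0$ be the projection onto $\phi_0$, let $\bar\pi_0:=1-\pi_0$, and let $\Pi$ be the rank four projection onto $\mathbb C^4\otimes\phi_0\otimes\Omega$. Expanding \eqref{eq:H} gives $H_g(P)=H_0(P)+gV+g^2Z$, where
\begin{gather*}
H_0(P)=H_r+\frac{(P-P_\ph)^2}{2M}+H_\ph,
\qquad
Z:=\sum_j\frac{A(x_j)^2}{2m_j},\\
V:=-\sum_jq_j\Big(A(x_j)\cdot\Big(\frac{P-P_\ph}{M}+\frac{q_j}{m_j}p_r\Big)+\frac{\sigma^j\cdot B(x_j)}{2m_j}\Big).
\end{gather*}
On $\Ran\Pi$, the operator $H_0(P)$ equals $E_0:=e_0+P^2/2M$.

To obtain existence at the same time as uniqueness, we allow a photon mass $\tau\in[0,g]$. Set $\omega(k):=|k|+\tau$, $H_\ph^\tau:=H_\ph+\tau N$, $E^\tau:=\inf\spec(H_g(P)+\tau N)$, and
\[
L_\tau:=H_0(P)+\tau N-E_0,
\qquad
K_\tau:=H_g(P)+\tau N-E^\tau\ge0 .
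\]
These two operators have the same domain $\D_\tau$. Since $|P\cdot P_\ph|/M\le(1-\nu)H_\ph$,
\begin{equation}\label{eq:L}
L_\tau\ge(H_r-e_0)+\frac{P_\ph^2}{2M}+\nu H_\ph^\tau .
\end{equation}

The proof has two parts. In Section \ref{section:2} we show that states of nearly minimal energy lie close to $\Ran\Pi$. For a ground state $\psi$, the pull-through formula immediately suggests $\|a_\lambda(k)\psi\|\lesssim g|k|^{-3/2}$, which just fails to be square integrable. The usual remedy is a Pauli--Fierz transformation combined with spatial decay \cite{BFS,GLL}. We gain a factor $|k|^{1/2}$ simply from the positivity of $e^{\i\xi\cdot r}K_\tau e^{-\i\xi\cdot r}$. This is an operator version of the Thomas--Reiche--Kuhn sum rule. Hasler and Siebert \cite{HSi} obtain the same gain in a similar way for a free electron at zero momentum, from an energy inequality in the total momentum.

In Section \ref{section:3} we let $\tau\to0$ to get a ground state, in the manner of \cite{Fr,GLL}. We use approximate minimizers, so that the massive model need not be shown to have a ground state. We then test the eigenvalue equation against first order trial vectors, and find that a ground state orthogonal to the singlet would have too much energy. This gives uniqueness. Overlaps with the unperturbed ground states were already used to count ground states in \cite{HSp,AGG}. Appendix \ref{section:A} contains the relative bounds and the pull-through formula.

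\section{Concentration near the unperturbed ground states}\label{section:2}

In this section $\tau\in[0,g]$ is fixed, and we write $K=K_\tau$ and $L=L_\tau$. We prove the following.

\begin{theorem}\label{thm:conc}
Every normalized $\psi\in\Ran\mathbf 1_{[0,\tau^2]}(K)$ satisfies $\|\psi-\Pi\psi\|^2\lesssim g$.
\end{theorem}

For $\tau=0$ this is a statement about all the ground states of $H_g(P)$. The proof starts from the pull-through formula (Lemma \ref{lm:pull}),
\begin{equation}\label{eq:pull}
K(k)\,a_\lambda(k)\psi=a_\lambda(k)K\psi+g\,w(k,\lambda)\psi ,
\end{equation}
in which
\begin{align*}
K(k)&:=H_g(P-k)+\tau N-E^\tau+\omega(k),\\
w(k,\lambda)&:=\sum_jq_j\Big(h^A(x_j,k,\lambda)\cdot v_j+\frac{\sigma^j\cdot h^B(x_j,k,\lambda)}{2m_j}\Big).
\end{align*}

\subsection{Preliminary lemmas}

We need a lower bound on $K(k)$ and an upper bound on $w(k,\lambda)$.

\begin{lemma}\label{lm:apriori}
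There is $\kappa\in(0,1]$, independent of $g$, $P$ and $\tau$, such that
\begin{align}
\bar\pi_0+H_\ph^\tau&\lesssim K+g,\label{eq:a}\\
v_\el^2+v_\n^2&\lesssim K+\pi_0,\label{eq:b}\\
K(k)&\ge\tfrac\nu2\big(K+\omega(k)\big)\quad\text{for }|k|\le\kappa.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lm:relative}, $\pm(gV+g^2Z)\le Cg(L+1)$. A trial vector in $\Ran\Pi$ gives $E^\tau\le E_0+Cg$. Hence $K\ge(1-Cg)L-Cg$, and so $L\lesssim K+g$. Together with \eqref{eq:L} and $\bar\pi_0\lesssim H_r-e_0$, this proves \eqref{eq:a}.

In particular $1\le\pi_0+CK+Cg$, so that $1\lesssim K+\pi_0$. Now \eqref{eq:b} follows from $v_j^2\lesssim L+1\lesssim K+1$.

Replacing $P$ by $P-k$ replaces $v_j$ by $v_j-k/M$. Therefore
\begin{equation}\label{eq:shift}
H_g(P-k)-H_g(P)=-\frac kM\cdot\big(P-P_\ph-gA(x_\el)+gA(x_\n)\big)+\frac{k^2}{2M}.
\end{equation}
By Lemma \ref{lm:relative}, the right side is at least $-|k|(1-\nu+CH_\ph+Cg)$. Using \eqref{eq:a}, we get
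\[
K(k)\ge(1-C|k|)K+\omega(k)-(1-\nu+Cg)|k| .
\]
This implies \eqref{eq:c} once $C\kappa\le1/2$ and $Cg\le\nu/2$.
\end{proof}

\begin{lemma}\label{lm:w}
Let $0<|k|\le1$ and $\omega=\omega(k)$. If $\psi\in\D_\tau$ is normalized and $\langle\psi,K\psi\rangle\le\omega$, then
\[
|\langle\varphi,w(k,\lambda)\psi\rangle|\lesssim|k|^{-1/2}\,\|(K+\omega)^{1/2}\varphi\|
\qquad\text{for all }\varphi\in\D_\tau .
\]
\end{lemma}

\begin{proof}
Write $\varepsilon=\varepsilon^\lambda(k)$, $v:=v_\el-v_\n$ and $f_j:=e^{-\i k\cdot x_j}-1$. Since $\varepsilon\cdot k=0$, the function $f_j$ commutes with $\varepsilon\cdot v_j$, and
\begin{equation}\label{eq:w}
w(k,\lambda)=\frac{\chi_\Lambda(k)}{2\pi|k|^{1/2}}\Big(\varepsilon\cdot v+\sum_jq_j(\varepsilon\cdot v_j)f_j+R\Big),
\qquad\|R\|\lesssim|k|\le\omega^{1/2},
\end{equation}
where $R$ collects the spin terms. For $\xi\in\mathbb R^3$, the unitary $e^{-\i\xi\cdot r}$ preserves $\D_\tau$ and shifts $p_r$ by $-\xi$, whence
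\begin{equation}\label{eq:gauge}
0\le e^{\i\xi\cdot r}Ke^{-\i\xi\cdot r}=K-\xi\cdot v+\frac{\xi^2}{2\mu}.
\end{equation}
We use this twice.

First take $\xi=\pm\omega^{1/2}\varepsilon$. This gives $\pm\varepsilon\cdot v\lesssim\omega^{-1/2}(K+\omega)$, that is, the symmetric operator $(K+\omega)^{-1/2}(\varepsilon\cdot v)(K+\omega)^{-1/2}$ has norm $\O(\omega^{-1/2})$. As $\|(K+\omega)^{1/2}\psi\|^2\le2\omega$, we obtain
\[
|\langle\varphi,\varepsilon\cdot v\,\psi\rangle|\lesssim\|(K+\omega)^{1/2}\varphi\| .
\]

Next take $\xi=q_j(m_j/M)g^{2/3}k$, so that $f_j=e^{-\i\xi\cdot r}-1$ and $\xi^2\le\omega$. Adding \eqref{eq:gauge} for $\xi$ and $-\xi$ shows that
\[
\|K^{1/2}e^{-\i\xi\cdot r}\psi\|^2\le2\langle\psi,K\psi\rangle+\xi^2/\mu\lesssim\omega .
\]
Hence $\|K^{1/2}f_j\psi\|\lesssim\omega^{1/2}$. Moreover $\|\pi_0f_j\psi\|\le\|\bar f_j\phi_0\|\le|\xi|\,\||r|\phi_0\|\lesssim\omega^{1/2}$. By \eqref{eq:b},
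\[
\|(\varepsilon\cdot v_j)f_j\psi\|\lesssim\omega^{1/2}.
\]
The last two terms in the bracket of \eqref{eq:w} thus contribute at most $C\omega^{1/2}\|\varphi\|\le C\|(K+\omega)^{1/2}\varphi\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conc}}

We have $\langle\psi,K\psi\rangle\le\tau^2\le\min(g,\omega(k))$. Since $1-\Pi\le\bar\pi_0+N$, and since the number of photons with $|k|\ge\kappa$ is bounded by $H_\ph/\kappa$, \eqref{eq:a} gives
\begin{equation}\label{eq:soft}
\|\psi-\Pi\psi\|^2\le Cg+\sum_\lambda\int_{|k|\le\kappa}\|a_\lambda(k)\psi\|^2\,\d k .
\end{equation}
For $|k|\le\kappa$, take the scalar product of \eqref{eq:pull} with $\varphi:=a_\lambda(k)\psi$. By \eqref{eq:c} and Lemma \ref{lm:w},
\[
\|(K+\omega)^{1/2}\varphi\|^2\lesssim\|\varphi\|\,\|a_\lambda(k)K\psi\|+g|k|^{-1/2}\|(K+\omega)^{1/2}\varphi\| .
\]
Because $\|\varphi\|\le\omega^{-1/2}\|(K+\omega)^{1/2}\varphi\|$, it follows that
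\[
\|a_\lambda(k)\psi\|\lesssim\frac{\|a_\lambda(k)K\psi\|}{\omega(k)}+\frac g{|k|}.
\]
The square of the second term has integral $\O(g^2)$ over $|k|\le\kappa$. The first term vanishes if $\tau=0$. If $\tau>0$, then $\omega^{-2}\le\tau^{-3}\omega$, and \eqref{eq:a} yields
\[
\sum_\lambda\int\frac{\|a_\lambda(k)K\psi\|^2}{\omega(k)^2}\,\d k
\le\tau^{-3}\langle K\psi,H_\ph^\tau K\psi\rangle
\lesssim\tau^{-3}\langle K\psi,(K+g)K\psi\rangle\lesssim\tau\le g .
\]
Inserting these bounds into \eqref{eq:soft} proves the theorem. \qed

\section{Proof of Theorem \ref{thm:main}}\label{section:3}

We write $H=H_g(P)$ and $E=E_g(P)$, and begin by constructing the trial vectors. Let $V_0$ be the operator obtained from $V$ by setting $x_j=0$. The terms containing $P-P_\ph$ cancel because the atom is neutral, and
\[
V_0=-\frac1\mu A(0)\cdot p_r-s\cdot B(0),
\qquad
s:=\frac{\sigma^\el}{2m_\el}-\frac{\sigma^\n}{2m_\n}.
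\]
Let $u=y\otimes\phi_0\otimes\Omega\in\Ran\Pi$. Both $Vu$ and $V_0u$ are one-photon vectors. Since $|e^{-\i k\cdot x_j}-1|\le g^{2/3}|k||r|$, and since $|r|\phi_0$ and $|r|\nabla\phi_0$ are square integrable,
\begin{equation}\label{eq:dipole}
\|(V-V_0)u\|\lesssim g^{2/3}\|u\| .
\end{equation}
On one-photon vectors, $L_0$ acts as $H_r-e_0+d(k)$, where
\[
d(k):=|k|-\frac{P\cdot k}{M}+\frac{k^2}{2M},
\qquad
\nu|k|\le d(k)\lesssim|k|\quad\text{for }|k|\le\Lambda .
\]
We can therefore solve $L_0Tu=V_0u$ explicitly. With $h^A$ and $h^B$ evaluated at $(0,k,\lambda)$,
\begin{align}
(V_0u)(k,\lambda)&=-\frac1\mu\,y\otimes(h^A\cdot p_r\phi_0)-(s\cdot h^B)y\otimes\phi_0,\label{eq:V0u}\\
(Tu)(k,\lambda)&:=-\frac1\mu\,y\otimes\big(H_r-e_0+d(k)\big)^{-1}(h^A\cdot p_r\phi_0)-\frac{(s\cdot h^B)y}{d(k)}\otimes\phi_0 .\label{eq:Tu}
\end{align}
The components of $p_r\phi_0$ are orthogonal to $\phi_0$, so the resolvent in \eqref{eq:Tu} acts on $\Ran\bar\pi_0$, where it is bounded uniformly in $k$. Both terms of \eqref{eq:Tu} thus have norm $\lesssim\chi_\Lambda(k)|k|^{-1/2}\|u\|$, which is square integrable. Consequently $Tu\in\D_0$ and $\|(L_0+1)Tu\|\lesssim\|u\|$. By Lemma \ref{lm:relative},
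\begin{equation}\label{eq:Tbound}
\|Tu\|+\|VTu\|+\|ZTu\|+\|Zu\|\lesssim\|u\| .
\end{equation}
The trial vector and the second order energy attached to $u$ are
\[
\tilde u:=u-gTu,
\qquad
Q(u):=\langle u,Zu\rangle-\langle V_0u,Tu\rangle .
\]
Note that $|Q(u)|\lesssim\|u\|^2$.

\begin{lemma}\label{lm:trial}
Let $u\in\Ran\Pi$ with $\|u\|\le1$, and let $\psi\in\mathcal H$ with $\|\psi-u\|\lesssim g^{1/2}$. Then
\[
\langle\psi,(H-E_0)\tilde u\rangle=g^2Q(u)+\O(g^{13/6}).
\]
\end{lemma}

\begin{proof}
From $L_0u=0$ and $L_0Tu=V_0u$ we get
\[
(H-E_0)\tilde u=g(V-V_0)u+g^2(Zu-VTu)-g^3ZTu .
\]
By \eqref{eq:dipole} and \eqref{eq:Tbound} this vector has norm $\O(g^{5/3})$. Replacing $\psi$ by $u$ in the scalar product therefore costs $\O(g^{13/6})$. Finally $\langle u,(V-V_0)u\rangle=0$, and $\langle u,VTu\rangle=\langle V_0u,Tu\rangle+\O(g^{2/3})$ by \eqref{eq:dipole}.
\end{proof}

Let $y_*:=2^{-1/2}(0,1,-1,0)\in\mathbb C^4$ be the spin singlet and $u_*:=y_*\otimes\phi_0\otimes\Omega$. The next lemma is the hyperfine splitting at second order, which is computed by diagonalization in \cite{AF2}.

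\begin{lemma}\label{lm:singlet}
There is $\delta>0$, independent of $g$ and $P$, such that
\[
Q(u)\ge Q(u_*)\|u\|^2+\delta\big(\|u\|^2-|\langle u_*,u\rangle|^2\big)
\qquad\text{for all }u\in\Ran\Pi .
\]
\end{lemma}

\begin{proof}
The first terms of \eqref{eq:V0u} and \eqref{eq:Tu} lie in $\Ran\bar\pi_0$ and the second ones in $\Ran\pi_0$, so $\langle V_0u,Tu\rangle$ contains no cross terms. The first terms and the operator $Z$ do not act on the spins, and contribute a real multiple of $\|y\|^2$ to $Q(u)$. The second terms contribute
\[
-\frac1{4\pi^2}\sum_\lambda\int_{|k|\le\Lambda}\frac{|k|}{d(k)}\,\|(b^\lambda\cdot s)y\|^2\,\d k,
\qquad b^\lambda:=\hat k\wedge\varepsilon^\lambda(k).
\]
Let $S:=\sigma^\el+\sigma^\n$. For a real unit vector $b$ we have $(b\cdot\sigma^j)^2=1$, and hence
\[
(b\cdot s)^2=\frac1{4\mu^2}-\frac{(b\cdot S)^2}{4m_\el m_\n}.
\]
Thus, for some real $\gamma$ independent of $u$,
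\[
Q(u)=\gamma\|y\|^2+\frac1{16\pi^2m_\el m_\n}\sum_\lambda\int_{|k|\le\Lambda}\frac{|k|}{d(k)}\,\|(b^\lambda\cdot S)y\|^2\,\d k .
\]
Since $Sy_*=0$, we have $\gamma=Q(u_*)$. In the integral, $|k|/d(k)$ is bounded below by a positive constant. The matrix $\sum_\lambda b^\lambda\otimes b^\lambda=1-\hat k\otimes\hat k$ has angular average $\frac23$, so the angular average of $\sum_\lambda\|(b^\lambda\cdot S)y\|^2$ is $\frac23\langle y,S^2y\rangle$. It remains to recall that $S^2$ vanishes on $y_*$ and equals $8$ on its orthogonal complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$\quad$

\noindent\textbf{Step 1: existence.}\quad
Fix $g$ and $P$. We have $E\le E^\tau\le\langle\varphi,(H+\tau N)\varphi\rangle$ for every normalized $\varphi$ in the core $\D_\fin$ of Lemma \ref{lm:relative}. Hence $E^\tau\to E$ as $\tau\to0$. Choose $\tau_n\downarrow0$ in $(0,g]$ and normalized vectors $\psi_n\in\Ran\mathbf 1_{[0,\tau_n^2]}(K_{\tau_n})$. They exist because $0\in\spec(K_{\tau_n})$, and they satisfy
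\[
\|(H-E)^{1/2}\psi_n\|^2\le E^{\tau_n}-E+\tau_n^2\longrightarrow0 .
\]
Pass to a subsequence converging weakly to some $\psi$. Then $\langle(H-E)\varphi,\psi\rangle=0$ for all $\varphi\in\D_0$, so $\psi\in\operatorname{Ker}(H-E)$. As $\Pi$ has finite rank, Theorem \ref{thm:conc} gives $\|\Pi\psi\|^2=\lim\|\Pi\psi_n\|^2\ge1-Cg>0$. Therefore $E$ is an eigenvalue.

\medskip
\noindent\textbf{Step 2: uniqueness.}\quad
Apply Lemma \ref{lm:trial} with $u=u_*$ and $\psi=\tilde u_*$. Since $\|\tilde u_*\|^2=1+\O(g^2)$, the variational principle gives
\begin{equation}\label{eq:upper}
E-E_0\le g^2Q(u_*)+Cg^{13/6}.
\end{equation}
Now let $\psi$ be any normalized ground state, and put $u:=\Pi\psi$. By Theorem \ref{thm:conc} with $\tau=0$, we have $\|\psi-u\|\lesssim g^{1/2}$. In particular $\|u\|^2$ and $\langle\psi,\tilde u\rangle$ are both $1+\O(g)$. The eigenvalue equation and Lemma \ref{lm:trial} give
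\[
(E-E_0)\langle\psi,\tilde u\rangle=\langle\psi,(H-E_0)\tilde u\rangle=g^2Q(u)+\O(g^{13/6}).
\]
Dividing by $\langle\psi,\tilde u\rangle$, and using Lemma \ref{lm:singlet} with $\langle u_*,u\rangle=\langle u_*,\psi\rangle$, we find
\[
E-E_0\ge g^2Q(u_*)+\delta g^2\big(1-|\langle u_*,\psi\rangle|^2\big)-Cg^{13/6}.
\]
Comparison with \eqref{eq:upper} shows that
\begin{equation}\label{eq:overlap}
|\langle u_*,\psi\rangle|^2\ge1-Cg^{1/6}.
\end{equation}
For small $g$, no ground state is therefore orthogonal to $u_*$. An eigenspace of dimension at least two would contain such a vector, so $E$ is simple.
\end{proof}

\appendix

\section{Standard estimates}\label{section:A}

Let $\D_\fin$ be the space of vectors in $\D_0$ having finitely many non-zero Fock components.

\begin{lemma}\label{lm:relative}
Uniformly in $\tau\in[0,g]$, we have $\|V\psi\|+\|Z\psi\|\lesssim\|(L_\tau+1)\psi\|$ for $\psi\in\D_\tau$, and
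\[
\pm V,\ \pm Z,\ v_j^2\lesssim L_\tau+1,
\qquad
\pm A_l(x_j)\lesssim H_\ph+1\quad(l=1,2,3).
\]
For every $k\in\mathbb R^3$, the operator $H_g(P-k)+\tau N$ is self-adjoint on $\D_\tau=D(L_\tau)$, is bounded below, and has $\D_\fin$ as a core.
\end{lemma}

\begin{proof}
Put $\|h\|_1:=\|(1+|k|^{-1/2})h\|$. We use the usual field bounds (see for instance \cite{FGS})
\[
\|\Phi(h)\psi\|\lesssim\|h\|_1\|(H_\ph+1)^{1/2}\psi\|,
\qquad
\|\Phi(h)\Phi(h')\psi\|\lesssim\|h\|_1\|h'\|_1\|(H_\ph+1)\psi\| .
\]
They apply to the components of $A(x)$ and $B(x)$, uniformly in $x$. Let $\Theta:=p_r^2+P_\ph^2+H_\ph^\tau+1$. As $p_r$, $P_\ph$ and $H_\ph$ commute, we get $\|V\psi\|+\|Z\psi\|\lesssim\|\Theta\psi\|$ and $v_j^2\lesssim\Theta$, as well as the bound on $A_l(x_j)$. The three terms on the right of \eqref{eq:L} are non-negative and commute with each other and with $L_\tau$. Together with $\|p_r^2\psi\|\lesssim\|(H_r-e_0+1)\psi\|$, this gives $\|\Theta\psi\|\lesssim\|(L_\tau+1)\psi\|$. The operator bound follows, and so do the form bounds, by operator monotonicity of the square root.

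Since $L_\tau$ commutes with $N$, it has $\D_\fin$ as a core. The perturbation $gV+g^2Z$ has $L_\tau$-bound $\O(g)$. The operator \eqref{eq:shift} is affine in the $v_j$ and so has $L_\tau$-bound zero. The last assertion is now the Kato--Rellich theorem.
\end{proof}

\begin{lemma}\label{lm:pull}
Let $K=K_\tau$ and $\psi\in D(K^2)$. For almost every $k$, the vector $a_\lambda(k)\psi$ belongs to $\D_\tau$ and \eqref{eq:pull} holds.
\end{lemma}

\begin{proof}
By definition, $(a_\lambda(k)\psi)^{(n)}=\sqrt{n+1}\,\psi^{(n+1)}(k,\lambda,\cdot)$. Since $\psi$ and $K\psi$ lie in $D(H_\ph)$, both $a_\lambda(k)\psi$ and $a_\lambda(k)K\psi$ are in $\mathcal H$ for almost every $k$. By Fubini's theorem, each Fock component of $a_\lambda(k)\psi$ is in $\D_\fin$ for almost every $k$. The canonical commutation relations give
\begin{gather*}
a_\lambda(k)v_j=\Big(v_j-\frac kM\Big)a_\lambda(k)-\frac{gq_j}{m_j}h^A(x_j,k,\lambda),\\
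[a_\lambda(k),B(x_j)]=h^B(x_j,k,\lambda),
\qquad
[a_\lambda(k),H_\ph^\tau]=\omega(k)a_\lambda(k).
\end{gather*}
Also $(v_j-k/M)\cdot h^A=h^A\cdot v_j$, because $k\cdot\varepsilon^\lambda(k)=0$. These relations yield \eqref{eq:pull} in each Fock component. Only finitely many components of $\psi$ enter each such identity, since $K$ changes the photon number by at most two. Hence, for almost every $k$,
\[
\langle K(k)\varphi,a_\lambda(k)\psi\rangle=\langle\varphi,a_\lambda(k)K\psi+g\,w(k,\lambda)\psi\rangle
\qquad\text{for all }\varphi\in\D_\fin .
\]
As $\D_\fin$ is a core for the self-adjoint operator $K(k)$, the lemma follows.
\end{proof}

\end{document}
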